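\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Curvature of stable free boundary MOTS]{A short proof of the curvature estimate for stable marginally outer trapped hypersurfaces with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai bounded the curvature of stable free boundary marginally outer trapped hypersurfaces of dimension at most five under a volume bound. We give a short direct proof, with a constant that is linear in the size of the ambient geometry. One divergence identity yields a weak Simons inequality up to the boundary, and two choices of test function finish the argument. No iteration, compactness theorem or Bernstein theorem is used.
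\end{abstract}

\maketitle

\section{Introduction}

Let $(N^{n+1},\hat g,p)$ be a smooth initial data set, that is, a Riemannian manifold with a symmetric $2$-tensor $p$. Write $D$ for its connection and $\eta$ for the outward unit normal of $\partial N$. Let $M^n$ be a smooth connected hypersurface immersed in $N$, with $\partial M\subset\partial N$ and with a unit normal $\nu$. We take $M$ to contain its boundary and to be complete as a metric space, as it is when it is compact or properly immersed. Its second fundamental form is $A=D\nu$, its mean curvature is $H=\tr A$, and its outer null expansion is
\[
\theta^+=H+\tr_Mp .
\]

\begin{definition}[\cite{AMS,ALY}]
We call $M$ a free boundary marginally outer trapped hypersurface (MOTS) if $\theta^+=0$ on $M$ and $\langle\eta,\nu\rangle=0$ on $\partial M$. It is stable if some smooth $f\geqslant0$, $f\not\equiv0$, satisfies
\begin{equation}\label{def stable}
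\delta_{f\nu}\theta^+\geqslant0\ \text{ on }M,\qquad
\delta_{f\nu}\langle\eta,\nu\rangle=0\ \text{ on }\partial M .
\end{equation}
\end{definition}

As in \cite{Chai}, we regard $N$ as a domain in a larger manifold $\tilde N^{n+1}$, with curvature tensor $\Rm$ and injectivity radius $\inj$. Let $d$ be the distance to $\partial N$, truncated outside a collar if this is needed to make it smooth. We only use that $|Dd|\leqslant1$ on $N$ and $Dd=-\eta$ on $\partial N$. The ambient geometry is measured by
\[
\Lambda=|p|_{C^0}+|Dp|_{C^0}^{1/2}+|\Rm|_{C^0}^{1/2}+\inj^{-1}+|D^2d|_{C^0}+|D^3d|_{C^0}^{1/2},
\]
which we assume to be finite. We denote by $B_r(x)$ the intrinsic ball of $M$.

\begin{theorem}\label{main}
Let $2\leqslant n\leqslant5$ and let $M^n$ be a stable free boundary MOTS. Suppose that a point $x\in M$, possibly on $\partial M$, satisfies
\begin{equation}\label{volume}
\vol B_r(x)\leqslant C_Mr^n\qquad\text{for all }0<r\leqslant r_0 .
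\end{equation}
Then
\[
|A|(x)\leqslant C\Big(\frac1{r_0}+\Lambda\Big),
\]
where $C$ depends only on $n$ and $C_M$.
\end{theorem}

\begin{remark}
An intrinsic ball lies in the extrinsic ball of the same radius, so an extrinsic volume bound implies \eqref{volume}. For $r\leqslant\min\{r_0,1\}$ the theorem gives $|A|(x)\leqslant C(1+\Lambda)/r$. This is the main theorem of Chai \cite{Chai}, in both its extrinsic and its intrinsic form, with a constant depending on $C_M$, $|p|_{C^1}$, $|\Rm|_{C^0}$, $\inj^{-1}$ and $|d|_{C^3}$. An upper bound on $r$ is implicit in that formulation, since a compact $M$ satisfies \eqref{volume} at all radii and need not be totally geodesic.
\end{remark}

Estimates of this kind go back to Schoen-Simon-Yau \cite{SSY}, and Andersson-Metzger \cite{AM} extended them to marginally outer trapped surfaces without boundary. The closest work is \cite{Chai}. There the Simons identity \cite{Simons} is derived for Edelen's perturbation \cite{Edelen} of $A$, the normal derivatives of $A$ along $\partial M$ are computed, and an $L^q$ estimate is improved to a pointwise one by De Giorgi iteration.

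For free boundary minimal hypersurfaces, Guang-Li-Zhou \cite{GLZ} argue instead by blow-up and reflection. That route needs boundary regularity and compactness theorems, followed by a Bernstein theorem. The Bernstein theorem may be the one of \cite{SSY}, whose proof is already the flat case of our Sections \ref{sec simons} and \ref{sec lq}, or the much deeper one without volume bounds, recently completed in \cite{HLW}. See \cite{Bel,BLPS} for a regularity theory of stable minimal hypersurfaces based on De Giorgi iteration.

We keep from \cite{Chai} the use of Edelen's perturbation, and from \cite{SSY} the choice of powers of the curvature as test functions. The proof becomes short for two reasons.

First, we never take the Laplacian of the perturbed tensor. We make the tensor trace-free and compute the divergence of one vector field built from it. The second derivatives cancel, so derivatives of $\Rm$ and second derivatives of $H$ or of the perturbation never appear. The normal derivatives cancel in the boundary flux, so they need not be computed. The vector field is the one familiar from the integral formulas for forms and symmetric tensors \cite{Yano,BE}.

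Second, we do not iterate. At a point selected as in Choi-Schoen \cite{CS}, one truncated test function shows that curvature of size $k$ fills a volume of order at least $k^{-n}$. An $L^q$ bound with $q>n$ then bounds $k$. The differential inequality for level sets used here is a classical device, see \cite[Chapter 2, \S5]{LU}. Beyond textbook material and the first variation formulas, the only result we quote is the Sobolev inequality of Hoffman-Spruck \cite{HS}.

Section \ref{sec prelim} fixes the scale and introduces the perturbed tensor. Sections \ref{sec stability} and \ref{sec simons} prove the stability inequality and the weak Simons inequality. Section \ref{sec estimates} combines them to prove Theorem \ref{main}. Appendix \ref{app} states the Sobolev inequality.

\section{Preliminaries}\label{sec prelim}

We write $g$ and $\nabla$ for the metric and connection of $M$. Components refer to an orthonormal frame, and repeated indices are summed. A \emph{test function} is a Lipschitz function on $M$ with compact support; it need not vanish on $\partial M$. Integrals are over $M$ unless we indicate otherwise.

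\subsection{Choice of scale}

Let $c_n$ be the constant of Theorem \ref{HS}. Choose $\delta\in(0,1]$ with $(2\delta)^nC_M\leqslant c_n$, and put $s=\min\{r_0/2,\delta/\Lambda\}$. Replacing $(\hat g,p,d)$ by $(s^{-2}\hat g,s^{-1}p,s^{-1}d)$ preserves the hypotheses on $M$ and the constant $C_M$, and multiplies $|A|$ and $\Lambda$ by $s$. So we may assume that
\begin{equation}\label{normal}
\Lambda\leqslant1,\qquad \vol B_2(x)\leqslant2^nC_M,\qquad \Lambda^n\vol B_2(x)\leqslant c_n,
\end{equation}
and it remains to prove $|A|(x)\leqslant C$. From now on the positive constants $C$ and $c$, and the constants in $O(\cdot)$, depend only on $n$ and $C_M$. Note that $H=-\tr_Mp=O(1)$.

\subsection{Boundary integrals}

The free boundary condition says that $\eta$ is the outward conormal of $\partial M$, so $\langle\nabla d,\eta\rangle=-1$ there. Also $\Delta d=\tr_MD^2d-H\langle Dd,\nu\rangle=O(1)$. As in \cite{Edelen,Chai}, the divergence theorem gives, for every test function $\psi\geqslant0$,
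\begin{equation}\label{trace}
\int_{\partial M}\psi=-\int\Div(\psi\nabla d)\leqslant\int\big(|\nabla\psi|+C\psi\big).
\end{equation}

\subsection{Perturbed second fundamental form}

Define $1$-forms on $M$ by $\alpha(X)=\langle Dd,X\rangle$ and $\beta(X)=D^2d(X,\nu)$. Let $T$ be the trace-free part of
\[
A+\alpha\otimes\beta+\beta\otimes\alpha,
\]
and put
\[
u=\sqrt{1+|T|^2}\geqslant1 .
\]
Up to its trace, $T$ is the tensor introduced by Edelen \cite{Edelen}.

\begin{lemma}\label{tensor}
We have $T=A+O(1)$ and
\begin{equation}\label{codazzi}
\nabla_kT_{ij}-\nabla_jT_{ik}=O(u),\qquad \nabla_jT_{ij}=O(u).
\end{equation}
For unit vectors $X,Y$ tangent to $\partial M$,
\begin{equation}\label{bc}
T(\eta,X)=0,\qquad(\nabla_XT)(\eta,Y)=O(u).
\end{equation}
\end{lemma}

\begin{proof}
By the equation $\theta^+=0$,
\[
T-A=\alpha\otimes\beta+\beta\otimes\alpha+\tfrac1n\big(\tr_Np-p(\nu,\nu)-2\langle\alpha,\beta\rangle\big)g .
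\]
This is the restriction to $TM$ of a polynomial in $p$, $Dd$, $D^2d$ and $\nu$. Since $D\nu=A$ along $M$, we get $T-A=O(1)$ and $\nabla(T-A)=O(1+|A|)=O(u)$. The Codazzi equation $\nabla_kA_{ij}-\nabla_jA_{ik}=O(1)$ now gives the first part of \eqref{codazzi}. The second part is its trace, because $\tr T=0$.

On $\partial M$ we have $\langle Dd,\nu\rangle=0$, and differentiating along $X$ gives $\beta(X)=A(\eta,X)$. Since $\alpha(\eta)=-1$ and $\alpha(X)=0$, it follows that $T(\eta,X)=A(\eta,X)-\beta(X)=0$. Thus $T\eta=T(\eta,\eta)\eta$ on $\partial M$. Differentiating this along $X$ and pairing with $Y$,
\[
(\nabla_XT)(\eta,Y)=T(\eta,\eta)\langle\nabla_X\eta,Y\rangle-T(\nabla_X\eta,Y).
\]
This is $O(u)$, as $|\nabla_X\eta|\leqslant|D^2d|$.
\end{proof}

\section{Stability inequality}\label{sec stability}

We use the symmetrization of Galloway-Schoen \cite{GS}; compare \cite[Section 3]{Chai}.

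\begin{lemma}
For every test function $\phi\geqslant0$,
\begin{equation}\label{stability}
\int u^2\phi^2\leqslant\int|\nabla\phi|^2+C\int\big(\phi|\nabla\phi|+u\phi^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the tangent vector field dual to $p(\nu,\cdot)$. By the first variation formulas (see \cite[Section 2.2]{AEM} and \cite{ALY}), condition \eqref{def stable} reads
\begin{align*}
-\Delta f+2\langle P,\nabla f\rangle+\big(\tr_MD_\nu p-\Ric(\nu,\nu)-|A|^2\big)f&\geqslant0&&\text{on }M,\\
\partial_\eta f+D^2d(\nu,\nu)f&=0&&\text{on }\partial M .
\end{align*}
The strong maximum principle and the Hopf lemma give $f>0$. So $W=\nabla\log f$ satisfies
\[
|A|^2\leqslant-\Div W-|W|^2+2\langle P,W\rangle+C,
\]
and $\langle W,\eta\rangle=O(1)$ on $\partial M$. Multiply by $\phi^2$, integrate by parts and complete the square:
\begin{align*}
\int|A|^2\phi^2&\leqslant\int\big(2\langle\phi W,\nabla\phi+\phi P\rangle-|\phi W|^2+C\phi^2\big)+C\int_{\partial M}\phi^2\\
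&\leqslant\int\big(|\nabla\phi+\phi P|^2+C\phi^2\big)+C\int_{\partial M}\phi^2 .
\end{align*}
Now use $P=O(1)$, \eqref{trace} and $u^2\leqslant|A|^2+Cu$.
\end{proof}

\section{Simons inequality}\label{sec simons}

We begin with a form of the refined Kato inequality of \cite{SSY}.

\begin{lemma}\label{kato}
We have $|\nabla T|^2\geqslant\frac75|\nabla u|^2-Cu|\nabla u|$.
\end{lemma}

\begin{proof}
Fix a point, and consider the $3$-tensors $Q_{kij}$ that are symmetric and trace-free in $i,j$. On this space the linear map $Q_{kij}\mapsto Q_{kij}-Q_{jik}$ has as kernel the totally symmetric trace-free tensors. Let $S$ be the orthogonal projection of $\nabla T$ onto the kernel. The map is injective on the orthogonal complement, so \eqref{codazzi} gives $\nabla T=S+O(u)$.

Choose the frame so that $\nabla u=|\nabla u|e_1$, and write $S_1=S(e_1,\cdot,\cdot)$. With $l,m$ running from $2$ to $n$, counting components gives
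\[
5|S|^2-7|S_1|^2\geqslant-2S_{111}^2+\sum_lS_{11l}^2+8\sum_{l,m}S_{1lm}^2 .
\]
The right side is nonnegative, because $S_{111}^2=(\sum_lS_{1ll})^2\leqslant(n-1)\sum_lS_{1ll}^2$ and $n-1\leqslant4$. Therefore
\[
|\nabla u|=u^{-1}\langle T,\nabla_1T\rangle\leqslant|S_1|+Cu\leqslant\sqrt{5/7}\,|\nabla T|+Cu,
\]
and the lemma follows.
\end{proof}

The next inequality has no boundary term, although $\psi$ may be positive on $\partial M$.

\begin{proposition}
For every test function $\psi\geqslant0$,
\begin{equation}\label{simons}
\int\Big(u\langle\nabla u,\nabla\psi\rangle+\tfrac43\psi|\nabla u|^2\Big)
\leqslant\int\psi u^4+C\int\big(\psi u^3+u^2|\nabla\psi|\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the vector field
\[
V_k=T_{ij}\nabla_jT_{ik}-T_{ik}\nabla_jT_{ij}.
\]
By \eqref{codazzi},
\begin{equation}\label{V}
V=u\nabla u+O(u^2).
\end{equation}

In the divergence of $V$, second derivatives occur only through a commutator:
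\[
\Div V=\nabla_kT_{ij}\nabla_jT_{ik}-|\Div T|^2+T_{ij}(\nabla_k\nabla_j-\nabla_j\nabla_k)T_{ik}.
\]
The first term equals $|\nabla T|^2-\frac12\sum_{i,j,k}(\nabla_kT_{ij}-\nabla_jT_{ik})^2$. So by \eqref{codazzi} the first two terms add up to $|\nabla T|^2+O(u^2)$. For the third, diagonalize $T$ at a point, with eigenvalues $\lambda_i$. By the Gauss equation and $T=A+O(1)$, the sectional curvatures of $M$ in this frame are $\sigma_{ij}=\lambda_i\lambda_j+O(u)$. By the Ricci identity, the third term is
\[
\sum_{i<j}\sigma_{ij}(\lambda_i-\lambda_j)^2=\tr T\,\tr(T^3)-|T|^4+O(u^3)=-|T|^4+O(u^3).
\]
With Lemma \ref{kato}, this gives
\begin{equation}\label{divV}
\Div V\geqslant\tfrac75|\nabla u|^2-u^4-C\big(u^3+u|\nabla u|\big).
\end{equation}

On $\partial M$ take $e_1=\eta$. The terms with $j=1$ in $V_1$ cancel each other. By \eqref{bc}, what remains is
\[
\langle V,\eta\rangle=\sum_{l,m\geqslant2}T_{lm}\nabla_mT_{l1}-T_{11}\sum_{m\geqslant2}\nabla_mT_{1m}=O(u^2).
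\]
The divergence theorem and \eqref{trace} therefore give
\[
\int\big(\langle V,\nabla\psi\rangle+\psi\Div V\big)\leqslant C\int_{\partial M}\psi u^2
\leqslant C\int\big(u^2|\nabla\psi|+\psi u|\nabla u|+\psi u^2\big).
\]
Insert \eqref{V} and \eqref{divV}, and use $Cu|\nabla u|\leqslant\frac1{15}|\nabla u|^2+C'u^2$. Since $\frac75-\frac1{15}=\frac43$, we obtain \eqref{simons}.
\end{proof}

\section{Curvature estimates}\label{sec estimates}

\subsection{Integral estimate}\label{sec lq}

Fix $q=5.1$. We need only that $q>n$ and that
\begin{equation}\label{q}
\Big(\frac q2-1\Big)^2=2.4025<2.43<q-\frac83 .
\end{equation}

\begin{proposition}\label{lq}
We have $\int_{B_1(x)}u^q\leqslant C$.
\end{proposition}

\begin{proof}
Let $0\leqslant\zeta\leqslant1$ be a test function with $\zeta=1$ on $B_1(x)$, $\zeta=0$ outside $B_{3/2}(x)$ and $|\nabla\zeta|\leqslant2$. Put
\[
G=\zeta^{q/2}u^{q/2-2}|\nabla u|,\qquad Y=(\zeta u)^{q/2},\qquad Z=(\zeta u)^{q/2-1},
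\]
and $R=\int Z(G+Y+Z)$.

Take $\psi=\zeta^qu^{q-4}$ in \eqref{simons}. Then $u\langle\nabla u,\nabla\psi\rangle\geqslant(q-4)G^2-CZG$, while $\psi u^3\leqslant ZY$ and $u^2|\nabla\psi|\leqslant CZ(G+Z)$. Hence
\[
\Big(q-\frac83\Big)\int G^2\leqslant\int Y^2+CR .
\]
Take $\phi=\zeta Z$ in \eqref{stability}. Then $u\phi=Y$, $\phi\leqslant Z$ and $|\nabla\phi|\leqslant(\frac q2-1)G+CZ$. Hence
\[
\int Y^2\leqslant\Big(\frac q2-1\Big)^2\int G^2+CR .
\]
By \eqref{q}, these two inequalities give $\int(G^2+Y^2)\leqslant CR$. By the Cauchy-Schwarz inequality, $\int Y^2\leqslant C\int Z^2$, that is,
\[
\int(\zeta u)^q\leqslant C\int(\zeta u)^{q-2}\leqslant\frac12\int(\zeta u)^q+C'\vol B_2(x).
\]
The claim follows from \eqref{normal}.
\end{proof}

\subsection{Pointwise estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho=\dist_M(x,\cdot)$. Let $y$ maximize $(1-\rho)u$ on the closure of $B_1(x)$, and put $k=u(y)$. Then
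\[
k\geqslant(1-\rho(y))k\geqslant u(x)\geqslant1 .
\]
Since $|A|\leqslant Cu$, it suffices to bound $k$. On the ball $U=B_{1/(2k)}(y)$ we have $1-\rho\geqslant\frac12(1-\rho(y))>0$. So $U\subset B_1(x)$, and $u\leqslant2k$ on $U$.

Define on $U$ the function
\[
v=\frac uk-4k\dist_M(y,\cdot),
\]
so that $v(y)=1$. For $t\geqslant\frac12$ let $\mu(t)=\vol\{v>t\}$, and let $\psi=(v-t)_+$, extended by zero outside $U$. This is a test function, because $\{v>t\}\subset B_{3/(8k)}(y)$. Almost everywhere on $\{v>t\}$,
\[
\tfrac k2\leqslant u\leqslant2k,\qquad\psi\leqslant2,\qquad|\nabla u-k\nabla\psi|\leqslant4k^2 .
\]
Hence \eqref{simons} gives
\[
\frac{k^2}2\int|\nabla\psi|^2\leqslant Ck^3\int|\nabla\psi|+Ck^4\mu(t).
\]
By the Cauchy-Schwarz inequality, $\int|\nabla\psi|^2\leqslant Ck^2\mu(t)$, and so $\int|\nabla\psi|\leqslant Ck\mu(t)$. The Sobolev inequality \eqref{sobolev} now yields
\[
F(t):=\int_U(v-t)_+\leqslant Ck\,\mu(t)^{1+1/n}.
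\]

The function $F$ is Lipschitz and positive on $[\frac12,1)$, and $F'=-\mu$ almost everywhere. So the last inequality says that
\[
-\big(F^{1/(n+1)}\big)'\geqslant c\,k^{-n/(n+1)}\qquad\text{almost everywhere on }[\tfrac12,1).
\]
Integrating, we find $2\mu(\frac12)\geqslant F(\frac12)\geqslant ck^{-n}$. By Proposition \ref{lq},
\[
C\geqslant\int_{\{v>1/2\}}u^q\geqslant\Big(\frac k2\Big)^q\mu(\tfrac12)\geqslant ck^{q-n}.
\]
Since $q>n$, we conclude that $k\leqslant C$.
\end{proof}

\appendix

\section{Sobolev inequality}\label{app}

\begin{theorem}[{\cite[Theorem 2.1]{HS}}]\label{HS}
There are constants $c_n,C_n>0$, depending only on $n$, with the following property. Let $M^n$ be a hypersurface immersed in a manifold whose sectional curvature is at most $\Lambda^2$ and whose injectivity radius is at least $\Lambda^{-1}$. Let $\psi\geqslant0$ be a compactly supported $C^1$ function on $M$ which vanishes on $\partial M$ and satisfies $\Lambda^n\vol(\operatorname{supp}\psi)\leqslant c_n$. Then
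\[
\|\psi\|_{L^{n/(n-1)}}\leqslant C_n\int\big(|\nabla\psi|+|H|\psi\big).
\]
\end{theorem}

The passage to functions that do not vanish on $\partial M$ follows \cite{Edelen}.

\begin{corollary}
For a free boundary MOTS satisfying \eqref{normal}, every test function $\psi\geqslant0$ supported in $B_2(x)$ satisfies
\begin{equation}\label{sobolev}
\int\psi\leqslant C\big(\vol\{\psi>0\}\big)^{1/n}\int\big(|\nabla\psi|+\psi\big).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{normal} and smoothing, Theorem \ref{HS} applies to the Lipschitz function
\[
\psi\cdot\min\big\{1,(\varepsilon^{-1}\dist_M(\cdot,\partial M)-1)_+\big\}.
\]
Letting $\varepsilon\to0$ gives the same inequality for $\psi$, with the additional term $C_n\int_{\partial M}\psi$ on the right. Now use \eqref{trace}, $H=O(1)$ and H\"older's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALY} A. Alaee, M. Lesourd and S.-T. Yau, \emph{Stable surfaces and free boundary marginally outer trapped surfaces}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No. 186.

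\bibitem{AEM} L. Andersson, M. Eichmair and J. Metzger, \emph{Jang's equation and its applications to marginally trapped surfaces}, arXiv:1006.4601.

\bibitem{AMS} L. Andersson, M. Mars and W. Simon, \emph{Local existence of dynamical and trapping horizons}, Phys. Rev. Lett. \textbf{95} (2005), 111102.

\bibitem{AM} L. Andersson and J. Metzger, \emph{Curvature estimates for stable marginally trapped surfaces}, J. Differential Geom. \textbf{84} (2010), 231--265.

\bibitem{Bel} C. Bellettini, \emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi}, Invent. Math. (2025), arXiv:2310.01340.

\bibitem{BLPS} C. Bellettini, M. M.-C. Li, D. Parise and L. Sarnataro, \emph{Regularity and compactness theory of stable free-boundary minimal hypersurfaces}, arXiv:2610.09596.

\bibitem{BE} M. Berger and D. Ebin, \emph{Some decompositions of the space of symmetric tensors on a Riemannian manifold}, J. Differential Geom. \textbf{3} (1969), 379--392.

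\bibitem{Chai} X. Chai, \emph{A curvature estimate for stable marginally outer trapped hypersurface with a free boundary}, arXiv:2205.05890.

\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.

\bibitem{Edelen} N. Edelen, \emph{Convexity estimates for mean curvature flow with free boundary}, Adv. Math. \textbf{294} (2016), 1--36.

\bibitem{GS} G. J. Galloway and R. Schoen, \emph{A generalization of Hawking's black hole topology theorem to higher dimensions}, Comm. Math. Phys. \textbf{266} (2006), 571--576.

\bibitem{GLZ} Q. Guang, M. M.-C. Li and X. Zhou, \emph{Curvature estimates for stable free boundary minimal hypersurfaces}, J. Reine Angew. Math. \textbf{759} (2020), 245--264.

\bibitem{HS} D. Hoffman and J. Spruck, \emph{Sobolev and isoperimetric inequalities for Riemannian submanifolds}, Comm. Pure Appl. Math. \textbf{27} (1974), 715--727; correction, \textbf{28} (1975), 765--766.

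\bibitem{HLW} H. Hong, H. Li and G. Wang, \emph{The stable Bernstein theorem in $\mathbb R^7$}, arXiv:2609.15720.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem{Simons} J. Simons, \emph{Minimal varieties in riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{Yano} K. Yano, \emph{Integral formulas in Riemannian geometry}, Marcel Dekker, 1970.

\end{thebibliography}

\end{document}
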